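\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\Real{\mathbb{R}}
\def\Int{\mathbb{Z}}
\def\g{\gamma}
\def\I{\mathbf{I}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\BFGS}{BFGS}

\begin{document}

\title{On the failure of quasi-Newton methods for non-strongly convex optimization: A stable counterexample and rate analysis under regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

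\begin{abstract}
The gradient method minimizes every convex function that has a Lipschitz gradient and attains its minimum. For the BFGS method, the corresponding guarantees, from Powell's theorem of 1976 to the recent $\mathcal{O}(1/k)$ bounds, require an additional hypothesis such as a bounded level set. We show that without such a hypothesis the conclusion is false. Our results are as follows: (i) We construct an infinitely differentiable convex function of two variables, with a Lipschitz gradient and a nonempty solution set, on which the function values generated by BFGS converge to a limit strictly above the minimum. This occurs for an open set of initial points and initial matrices. It occurs with unit steps that satisfy the strong Wolfe conditions, with exact line searches, and with every sufficiently accurate line search. Under exact line searches, the same function defeats every positive definite secant method, including DFP and limited-memory BFGS with any memory. As a consequence, BFGS has no complexity bound in terms of the initial distance to the solution set, even on functions with bounded level sets; (ii) We show that an adaptive form of iterative regularization removes the failure. With the standard update and any Wolfe line search, it yields the rate $\mathcal{O}(L\dist^2(x_0,X^*)/k)$.
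\end{abstract}

\section{Introduction}\label{sec:intro}
This paper is concerned with the problem
\begin{equation}\label{eqn:problem}\tag{P}
\min_{x\in\Real^n} f(x),
\end{equation}
where $f$ is convex, $\nabla f$ is Lipschitz continuous with constant $L$, and the solution set $X^*$ is nonempty. Under these conditions alone, the gradient method with stepsize $1/L$ satisfies $f(x_k)-f^*\le L\dist^2(x_0,X^*)/(2k)$. In practice, it is often replaced by a quasi-Newton scheme
\begin{equation}\label{eqn:QN}\tag{QN}
x_{k+1}:=x_k-\g_kH_k\nabla f(x_k),\qquad\hbox{for }k\ge0,
\end{equation}
in which $H_k\succ0$ is built from past gradient differences. The most widely used choices of $H_k$ are the BFGS update \cite{NW06} and its limited-memory variant, LBFGS \cite{LN89}.

The basic convergence result for convex problems is due to Powell \cite{Powell76}. If $f$ is convex and twice continuously differentiable and the level set $\{x: f(x)\le f(x_0)\}$ is bounded, then BFGS with a Wolfe line search satisfies $f(x_k)\to f^*$. Byrd, Nocedal, and Yuan \cite{BNY87} extended this theorem to the restricted Broyden class, with the exception of DFP. Explicit global rates for strongly convex functions were obtained in \cite{JJM24,Rodomanov24}. For merely convex functions, Ding, Jin, Yang, and Zhou \cite{DJYZ26} recently proved that the smallest of the first $k$ gradient norms is $\mathcal{O}(k^{-1/2})$, and that
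\begin{equation}\label{eqn:known}
f(x_k)-f^*=\mathcal{O}\left(\frac{LW^2}{k}\right)\quad\hbox{provided that}\quad
W\triangleq\sup_{f^*<f(x)\le f(x_0)}\frac{f(x)-f^*}{\|\nabla f(x)\|}<\infty.
\end{equation}
The number $W$ is at most the diameter of the initial level set. A bound in terms of the initial distance is reported in \cite{TPKO26} for objectives of the form $h(Ax)$ under a growth condition.

\medskip\noindent{\bf Motivation:} None of these results shows that BFGS solves \eqref{eqn:problem} as stated. Small gradients are not enough, since a convex function may admit an unbounded sequence along which the gradients tend to zero while the values stay away from the minimum \cite{AC89}. Yousefian, Nedi\'c, and Shanbhag \cite{YNS20} treated \eqref{eqn:problem}, and its stochastic version, with no condition on the level sets. To do so, they changed the method by adding vanishing regularization terms to the gradients and to the LBFGS curvature pairs. In the deterministic case, they obtained the rate $\mathcal{O}(k^{-1+\epsilon})$. This leaves a basic question. \emph{Does the classical method minimize every smooth convex function that has a minimizer, or is some modification necessary?} We show that the classical method can fail, and that the failure survives small changes in the initial data and in the line search.

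\medskip\noindent{\bf Related research on nonconvergence:} The counterexamples for BFGS that we know of give up either convexity or smoothness. Smooth nonconvex examples were found by Powell \cite{Powell84}, Dai \cite{Dai02,Dai13}, and Mascarenhas \cite{Mas04,Mas14}. Diao \cite{Diao26} recently gave a planar nonconvex example with unbounded iterates that works for arbitrary Wolfe constants. For convex nonsmooth functions, Lewis and Overton \cite{LO08} showed failure under exact line searches. Xie \cite{Xie26} showed failure under a standard inexact search, using a self-similar three-step cycle on a polyhedral function. For DFP with inexact searches, see \cite{LWWZY26}. In smooth convex optimization, Bolte and Pauwels \cite{BP22} constructed examples in which the iterates of several other methods do not converge.

We use three ideas from this literature. The first is to prescribe a trajectory with a linear symmetry and to fit a function to it afterwards \cite{Powell84,Dai02,Mas14}. The second is to study BFGS through a normalized return map, as in \cite{Xie26}. The third is that, in the plane, all secant methods with exact line searches share their iterates \cite{Powell84,Dai02,Diao26}. The mechanism of failure has to be different in our setting. In the examples for BFGS above, the gradients stay away from zero, and this is impossible on problem \eqref{eqn:problem} by the bound of \cite{DJYZ26}.

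\medskip\noindent{\bf Contributions:}\\
(i) {\bf Stable nonconvergence on a smooth convex function}: We construct a convex $f\in C^\infty(\Real^2)$, with a Lipschitz gradient and $X^*\neq\emptyset$, on which BFGS yields
\[
\|\nabla f(x_k)\|=\mathcal{O}(k^{-2})\qquad\hbox{and}\qquad f(x_k)\downarrow f^*+1
\]
for an open set of pairs $(x_0,H_0)$ (Theorem \ref{thm:main}). One function covers Wolfe searches that try the unit step first, exact searches, and all sufficiently accurate searches. Under exact searches, it also covers DFP and LBFGS. The example extends to every dimension $n\ge2$, every prescribed $H_0$, and every bounded set of starting points (Corollary \ref{cor:anyinit}). It implies that $W$ in \eqref{eqn:known} cannot be replaced by any function of $\dist(x_0,X^*)$ (Corollary \ref{cor:complexity}).\\
(ii) {\bf Rate of convergence under iterative regularization}: We show that the regularization used in \cite{YNS20}, with its parameter reduced by a simple test, makes BFGS with any Wolfe line search converge on every instance of \eqref{eqn:problem}. The rate is $\mathcal{O}(1/k)$, and its constant does not involve the level sets (Theorem \ref{thm:rate}).

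\medskip\noindent{\bf Outline of the paper:} Section \ref{sec:alg} specifies the methods and the assumption. Section \ref{sec:conv} builds the counterexample and proves the main theorem. Section \ref{sec:reg} analyzes the regularized method, and Section \ref{sec:conc} concludes. Two computations are deferred to the appendix.

\medskip\noindent{\bf Notation:} Vectors are columns, and $e_1,e_2$ are the coordinate vectors of $\Real^2$. We write $\|\cdot\|$ for the Euclidean norm and the induced matrix norm, $\I$ for the identity matrix, and $Q^{-T}$ for $(Q^{-1})^T$. The relation $H\succ0$ means that $H$ is symmetric and positive definite. The optimal value of \eqref{eqn:problem} is $f^*$. A sequence is called \emph{periodic} if it has period three. The letter $C$ denotes positive constants that do not depend on any iteration index and may change from line to line.

\section{Outline of the quasi-Newton schemes}\label{sec:alg}
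We work with the class of objectives considered in \cite[Assumption 1]{YNS20}.
\begin{assumption}\label{assum:convex}
The function $f:\Real^n\to\Real$ is convex and differentiable, its gradient is Lipschitz continuous with constant $L$, and $X^*\neq\emptyset$.
\end{assumption}
Let $s_k\triangleq x_{k+1}-x_k$ and $y_k\triangleq\nabla f(x_{k+1})-\nabla f(x_k)$. The BFGS method is the scheme \eqref{eqn:QN} with $H_0\succ0$ and $H_{k+1}:=\BFGS(H_k,s_k,y_k)$, where
\begin{equation}\label{eqn:BFGS}
\BFGS(H,s,y)\triangleq\left(\I-\frac{sy^T}{y^Ts}\right)H\left(\I-\frac{ys^T}{y^Ts}\right)+\frac{ss^T}{y^Ts}.
\end{equation}
This matrix is positive definite when $H\succ0$ and $y^Ts>0$. Direct substitution shows that, for a matrix $M$ of full row rank and a scalar $\Delta>0$,
\begin{equation}\label{eqn:invariance}
\Delta^{-1}M\,\BFGS(H,s,M^Ty)\,M^T=\BFGS\left(\Delta^{-1}MHM^T,\ \Delta^{-1}Ms,\ y\right).
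\end{equation}
Also, \eqref{eqn:BFGS} is unchanged when $s$ and $y$ are multiplied by the same nonzero scalar.

We describe line searches through the Armijo condition and the \emph{relative slope} $\sigma_k$:
\begin{align}
&f(x_{k+1})\le f(x_k)+c_1\nabla f(x_k)^Ts_k,\label{eqn:armijo}\\
&\sigma_k\triangleq\frac{\nabla f(x_{k+1})^Ts_k}{\nabla f(x_k)^Ts_k}.\label{eqn:slope}
\end{align}
Given $0<c_1<c_2<1$, the \emph{Wolfe conditions} are \eqref{eqn:armijo} and $\sigma_k\le c_2$. The \emph{strong Wolfe conditions} are \eqref{eqn:armijo} and $|\sigma_k|\le c_2$. The search is \emph{exact} if $\sigma_k=0$. For convex $f$, this means that $x_{k+1}$ minimizes $f$ on the search line.

The following class of methods also appears in \cite{Dai02,Diao26}.
\begin{definition}[Exact conjugate methods]\label{def:conj}
A scheme $x_{k+1}:=x_k+\g_kd_k$ is an exact conjugate method started from $(x_0,H_0)$ if $d_0=-H_0\nabla f(x_0)$, every line search is exact, and for all $k\ge0$,
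\[
y_k^Td_{k+1}=0\qquad\hbox{and}\qquad\nabla f(x_{k+1})^Td_{k+1}<0.
\]
\end{definition}
Under exact searches, Definition \ref{def:conj} covers every scheme \eqref{eqn:QN} with $H_{k+1}\succ0$ and $H_{k+1}y_k=s_k$, since then $y_k^Td_{k+1}=-s_k^T\nabla f(x_{k+1})=0$. Examples are BFGS, DFP, their self-scaling variants, and LBFGS with any memory $m\ge1$ and any positive scaling. For $H_0=\I$, it also covers the Hestenes--Stiefel and Polak--Ribi\`ere conjugate gradient methods.

\section{Nonconvergence analysis}\label{sec:conv}
The construction has three parts. We first find a BFGS trajectory that descends along a parabola. Over $d$ steps, its function values drop by an amount of order $d$, while the error of a linearization grows like $d^2$. We then damp this trajectory, so that the total decrease becomes finite but the linearization errors do not vanish. This leaves room for a minimizer below the limiting level. Finally, we choose the Hessians along the trajectory so that nearby runs of BFGS cannot leave it.

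\subsection{A reference trajectory}
For $b\ge1$, let $c$ be the positive root of
\begin{equation}\label{eqn:c}
c^2+b(b-1)c-b=0.
\end{equation}
Define periodic sequences $\{K_k\}$ and $\{T_k\}$, indexed by $k\in\Int$, through
\[
(K_0,K_1,K_2)\triangleq\left(b,\ \frac cb,\ -\frac1c\right),\qquad
T_k\triangleq\begin{pmatrix}0&-K_k\\K_k&K_k^2\end{pmatrix}.
\]
\begin{definition}[Reference trajectory]\label{def:ref}
Let $\bar Q_0=\I$, $\bar\Delta_0=1$, $\bar p_0=0$, and $\bar\varphi_0=0$. For all $k\in\Int$, let
\begin{align*}
&\bar Q_{k+1}=\bar Q_kT_k,&&\bar g_k=\bar Q_ke_1,&&\bar p_{k+1}=\bar p_k+\bar s_k,\\
&\bar\Delta_{k+1}=K_k^2\bar\Delta_k,&&\bar s_k=-\bar\Delta_k\bar Q_k^{-T}e_1,&&\bar\varphi_{k+1}=\bar\varphi_k-\tfrac23\bar\Delta_k.
\end{align*}
The linearization errors of the trajectory are $\bar D(i,k)\triangleq\bar\varphi_k-\bar\varphi_i-\bar g_i^T(\bar p_k-\bar p_i)$.
\end{definition}
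Here $\bar p_k$, $\bar g_k$, and $\bar\varphi_k$ play the roles of iterate, gradient, and function value. For example, $b=1$ gives $c=1$, $\bar\Delta_k=1$, and
\begin{equation}\label{eqn:integer}
\begin{aligned}
\bar g_{3j}&=(1,0)^T,&\bar g_{3j+1}&=(-2j,1)^T,&\bar g_{3j+2}&=(-2j-1,1)^T,\\
\bar s_{3j}&=(-1,-2j)^T,&\bar s_{3j+1}&=(-1,-2j-1)^T,&\bar s_{3j+2}&=(0,-1)^T.
\end{aligned}
\end{equation}
This case is convenient for computation, but it is degenerate because the gradient $\bar g_{3j}$ repeats. Taking $b$ slightly larger than $1$ removes the degeneracy.

\begin{lemma}[Properties of the reference trajectory]\label{lemma:ref}
For every $b>1$ sufficiently close to $1$, the following hold:
\begin{itemize}
\item[(a)] The sequence $\{\bar\Delta_k\}$ is periodic, $K_k^2\le2$, and $\|\bar Q_k^{-1}\bar Q_i\|\le C(1+|k-i|)$ for all $i,k$.
\item[(b)] There is $u\in\Real^2$ such that $\{\bar Q_k^Tu\}$ is periodic and $\bar g_k^Tu>0$ for all $k$.
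\item[(c)] There are $\theta_0>0$ and a positive periodic sequence $\{\lambda_i\}$ such that for all $i,k$,
\[
\bar D(i,k)\ge\theta_0(k-i)^2\qquad\hbox{and}\qquad\left|\bar D(i,k)-\lambda_i(k-i)^2\right|\le C|k-i|.
\]
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix \ref{app:ref}.
\end{proof}

Fix such a $b$. We damp the trajectory by setting, for $k\ge1$,
\begin{equation}\label{eqn:damped}
Q_k\triangleq\frac{\bar Q_k}{k^3},\qquad\Delta_k\triangleq\frac{\bar\Delta_k}{k^2},\qquad g_k\triangleq Q_ke_1,\qquad
p_k\triangleq\sum_{l=1}^{k-1}l\,\bar s_l,\qquad\varphi_k\triangleq\frac23\sum_{l=k}^\infty\Delta_l.
\end{equation}
Then $\varphi_k\downarrow0$. With $\rho_k\triangleq k/(k+1)$, we have
\begin{equation}\label{eqn:dampedrec}
Q_{k+1}=\rho_k^3Q_kT_k,\qquad\Delta_{k+1}=\rho_k^2K_k^2\Delta_k,\qquad p_{k+1}=p_k-\Delta_kQ_k^{-T}e_1.
\end{equation}
Lemma \ref{lemma:ref}(a), with one index equal to zero, gives $\|\bar Q_k\|+\|\bar Q_k^{-1}\|\le Ck$. Hence
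\begin{equation}\label{eqn:sizes}
\|Q_k\|\le C\Delta_k,\qquad\Delta_k\|Q_k^{-1}\|\le Ck^2,\qquad\|p_k\|\le Ck^3.
\end{equation}
The next lemma shows that the damped data are compatible with convexity, with a margin.

\begin{lemma}[Linearization errors after damping]\label{lemma:gap}
For $i,k\ge1$, let
\[
D(i,k)\triangleq\varphi_k-\varphi_i-g_i^T(p_k-p_i),\qquad V(i,k)\triangleq\frac{\max\{i,k\}\,(k-i)^2}{i^3}.
\]
There are $\theta>0$, $C_0>0$, and $k_*\ge2$ such that for all distinct $i,k\ge k_*$,
\begin{align}
&D(i,k)\ge2\theta V(i,k),\label{ineq:gap}\\
&\Delta_k+\Delta_k\|Q_i^TQ_k^{-T}\|+\|Q_i^T(p_k-p_i)\|\le C_0V(i,k).\label{ineq:upper}
\end{align}
\end{lemma}
\begin{proof}
Let $d:=|k-i|\ge1$. From \eqref{eqn:damped} and Definition \ref{def:ref},
\begin{equation}\label{eqn:increment}
D(i,l+1)-D(i,l)=\frac{l}{i^3}\left(\bar D(i,l+1)-\bar D(i,l)\right)+\frac23\bar\Delta_l\left(\frac{l}{i^3}-\frac1{l^2}\right).
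\end{equation}
The last term is nonnegative for $l\ge i$ and nonpositive for $l\le i$. Also, $D(i,i)=\bar D(i,i)=0$.

First let $2\le k<i$. We sum \eqref{eqn:increment} over $k\le l<i$ and use summation by parts. By Lemma \ref{lemma:ref}(c),
\[
i^3D(i,k)\ge(k-1)\bar D(i,k)+\sum_{l=k}^{i-1}\bar D(i,l)\ge\theta_0\left((k-1)d^2+\frac{d^3}{3}\right)\ge\frac{\theta_0}{3}\,i\,d^2.
\]
Now let $k>i$. Summing \eqref{eqn:increment} over $i\le l<k$, we obtain
\begin{equation}\label{ineq:forward}
i^3D(i,k)\ge(k-1)\bar D(i,k)-\sum_{l=i+1}^{k-1}\bar D(i,l).
\end{equation}
By the second estimate in Lemma \ref{lemma:ref}(c) and $d\le k-1$, the right-hand side is at least
\[
(k-1)(\lambda_id^2-Cd)-\frac{\lambda_id^3}{3}-Cd^2\ge(k-1)d^2\left(\frac{2\lambda_i}{3}-\frac{2C}{d}\right).
\]
This is at least $\lambda_i(k-1)d^2/3$ when $d\ge d_0:=6C/\min_j\lambda_j$. When $d<d_0$, the sum in \eqref{ineq:forward} is bounded by a constant. The right-hand side of \eqref{ineq:forward} is then at least $\theta_0kd^2/2$ for all $k\ge k_*$, if $k_*$ is large enough. This proves \eqref{ineq:gap}.

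For every $l$ between $i$ and $k$, inclusive, Lemma \ref{lemma:ref}(a) gives
\[
\Delta_l\|Q_i^TQ_l^{-T}\|\le\frac{C\,l\,(1+|l-i|)}{i^3}\le\frac{2C\,V(i,k)}{d}.
\]
The choice $l=k$ bounds the second term in \eqref{ineq:upper}. By \eqref{eqn:dampedrec}, the third term is at most a sum of $d$ such expressions. Finally, $V(i,k)\ge k^{-2}$ if $k>i$, and $V(i,k)=(1-k/i)^2\ge(k+1)^{-2}$ if $k<i$. This bounds the first term.
\end{proof}

\subsection{The objective function}
Around $p_k$, we use the affine coordinates
\[
z_k(x)\triangleq\Delta_k^{-1}Q_k^T(x-p_k).
\]
We now construct a smooth convex function that has a prescribed quadratic form near every $p_k$. Its minimum lies strictly below $\lim_k\varphi_k=0$.

\begin{proposition}[Smooth convex interpolation]\label{prop:f}
Let $\{A_k\}$ be a periodic sequence of symmetric positive semidefinite $2\times2$ matrices. There are $k_0\ge1$, $r>0$, scalars $\beta_k\in[0,\frac1{100}]$, and a convex function $f\in C^\infty(\Real^2)$ such that:
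\begin{itemize}
\item[(a)] Each derivative of $f$ of order at least one is bounded.
\item[(b)] The function $f$ attains its minimum, and $f^*<0$.
\item[(c)] If $k\ge k_0$ and $z=z_k(x)$ satisfies $\|z\|\le r$, then
\begin{equation}\label{eqn:local}
f(x)=\varphi_k+\Delta_k\left(e_1^Tz+\tfrac12z^TA_kz+\beta_k\right),\qquad\nabla f(x)=Q_k(e_1+A_kz).
\end{equation}
\end{itemize}
\end{proposition}
\begin{proof}
By Lemma \ref{lemma:ref}(b), we can choose $\varepsilon\in(0,1]$ such that
\begin{equation}\label{eqn:eps}
\varepsilon C_0\le\theta\qquad\hbox{and}\qquad\varepsilon\|\bar Q_k^Tu\|<\bar g_k^Tu\quad\hbox{for all }k.
\end{equation}
Let $\omega_k(z):=\min_v\left\{\frac12v^TA_kv+\varepsilon\|z-v\|\right\}$. This function is convex and $\varepsilon$-Lipschitz, it satisfies $0\le\omega_k(z)\le\varepsilon\|z\|$, and it equals $\frac12z^TA_kz$ whenever $\|A_kz\|\le\varepsilon$. Define the convex functions
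\[
h_k(x):=\varphi_k+g_k^T(x-p_k)+\Delta_k\omega_k(z_k(x)).
\]
Note that $g_k^T(x-p_k)=\Delta_ke_1^Tz_k(x)$ and
\begin{equation}\label{ineq:hLip}
|h_k(x)-h_k(x')|\le2\|Q_k^T(x-x')\|\qquad\hbox{for all }x,x'.
\end{equation}
For distinct $i,k\ge k_*$, Lemma \ref{lemma:gap} and \eqref{eqn:eps} yield
\begin{equation}\label{ineq:hgap}
h_i(p_k)\le\varphi_k-D(i,k)+\varepsilon\|Q_i^T(p_k-p_i)\|\le\varphi_k-\theta V(i,k).
\end{equation}

We first show that $h_k$ is the largest of these functions near $p_k$. Choose $r\in(0,\frac13]$ with $4rC_0\le\theta$ and $2r\|A_k\|\le\varepsilon$ for all $k$. Suppose that $\|z_k(x)\|\le2r$. Since $x-p_k=\Delta_kQ_k^{-T}z_k(x)$, relations \eqref{ineq:hLip}, \eqref{ineq:hgap}, and \eqref{ineq:upper} give, for $i\neq k$,
\begin{equation}\label{ineq:dominate}
h_i(x)\le\varphi_k-\theta V(i,k)+4r\Delta_k\|Q_i^TQ_k^{-T}\|\le\varphi_k-2r\Delta_k\le h_k(x).
\end{equation}
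Moreover, $h_k(x)\ge0$, because $\varphi_k\ge\frac23\Delta_k$.

Next, we find a point at which all these functions lie below a negative level. Choose $k_0\ge k_*$ with $\varphi_{k_0}\le\theta/8$. For $i\ge2k_0$, we have $V(i,k_0)=(1-k_0/i)^2\ge\frac14$. Thus \eqref{ineq:hgap} gives $h_i(p_{k_0})\le-\theta/8$ for these $i$. For every $i$ and every $\tau\ge0$,
\[
h_i(p_{k_0}-\tau u)\le h_i(p_{k_0})-\frac{\tau}{i^3}\left(\bar g_i^Tu-\varepsilon\|\bar Q_i^Tu\|\right),
\]
and the expression in parentheses is positive by \eqref{eqn:eps}. Only finitely many indices satisfy $k_0\le i<2k_0$. Hence, for a large $\tau$, the point $x^*:=p_{k_0}-\tau u$ satisfies $h_i(x^*)\le-\theta/8$ for all $i\ge k_0$.

By \eqref{ineq:hLip} and \eqref{eqn:sizes}, the functions $h_i$ have a common Lipschitz constant. Therefore,
\[
h(x):=\max\left\{-\frac{\theta}{16},\ \sup_{i\ge k_0}h_i(x)\right\}
\]
is finite, convex, and Lipschitz. It equals its minimum value $-\theta/16$ on a ball around $x^*$. By \eqref{ineq:dominate}, it equals $\varphi_k+\Delta_k(e_1^Tz+\frac12z^TA_kz)$ when $k\ge k_0$ and $z=z_k(x)$ has norm at most $2r$.

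Let $f:=h*\chi$, where $\chi$ is an even $C^\infty$ probability density supported in the ball of radius $\nu$. Then $f$ is convex and smooth, and (a) holds because $h$ is Lipschitz. For small $\nu$, we have $f\ge-\theta/16=f(x^*)$, which is (b). By \eqref{eqn:sizes}, a displacement $v$ of $x$ with $\|v\|\le\nu$ changes $z_k(x)$ by $\zeta_k(v):=\Delta_k^{-1}Q_k^Tv$, where $\|\zeta_k(v)\|\le C\nu$ uniformly in $k$. If $C\nu<r$, then near each point considered in (c) the convolution involves only the quadratic expression for $h$. Since $\chi$ is even, \eqref{eqn:local} follows with $\beta_k=\frac12\int\zeta_k(v)^TA_k\zeta_k(v)\chi(v)\,dv$. These numbers lie in $[0,\frac1{100}]$ when $\nu$ is small.
\end{proof}

\subsection{Stability of the trajectory}
Because of the damping, the points $p_k$ need not form a BFGS sequence for $f$. We show that true BFGS sequences follow them. The \emph{normalized state} of a pair $(x,H)$ at index $k$ is
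\[
Z=(z,\hat H)\triangleq\left(z_k(x),\ \Delta_k^{-1}Q_k^THQ_k\right).
\]
It belongs to a five-dimensional vector space, on which we fix a norm. For parameters $\g$ and $\rho$, define $\Phi_k(Z;\g,\rho)\triangleq(z^+,\hat H^+)$ by
\begin{equation}\label{eqn:map}
\begin{aligned}
&\hat g=e_1+A_kz,\qquad\hat s=-\g\hat H\hat g,&&z^+=\rho K_k^{-2}\,T_k^T(z+\hat s+e_1),\\
&\hat g'=\rho^3T_k(e_1+A_{k+1}z^+),\qquad\hat y=\hat g'-\hat g,\quad&&\hat H^+=\rho^4K_k^{-2}\,T_k^T\BFGS(\hat H,\hat s,\hat y)\,T_k.
\end{aligned}
\end{equation}
These maps are periodic in $k$, and they are determined by $b$ and $\{A_k\}$ alone.

\begin{lemma}[A BFGS step in normalized coordinates]\label{lemma:step}
Let $f$ be given by Proposition \ref{prop:f}, and let $(x,H)$ have normalized state $Z$ at an index $k\ge k_0$. Evaluate \eqref{eqn:map} with $\rho=\rho_k$, and suppose that $\|z\|\le r$, $\|z^+\|\le r$, and $\hat y^T\hat s>0$. Then the step $s=-\g H\nabla f(x)$ satisfies
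\begin{equation}\label{eqn:slopes}
\nabla f(x)^Ts=\Delta_k\,\hat g^T\hat s,\qquad\nabla f(x+s)^Ts=\Delta_k\,(\hat g')^T\hat s.
\end{equation}
Moreover, the pair produced by this BFGS step has normalized state $\Phi_k(Z;\g,\rho_k)$ at index $k+1$.
\end{lemma}
\begin{proof}
By \eqref{eqn:local}, $\nabla f(x)=Q_k\hat g$, and so $Q_k^Ts=\Delta_k\hat s$. Then \eqref{eqn:dampedrec} gives $z_{k+1}(x+s)=z^+$. Applying \eqref{eqn:local} at index $k+1$, we obtain $\nabla f(x+s)=Q_k\hat g'$. This proves \eqref{eqn:slopes} and shows that the gradient difference is $Q_k\hat y$. The formula for $\hat H^+$ follows from \eqref{eqn:dampedrec} and from \eqref{eqn:invariance} with $M=Q_k^T$ and $\Delta=\Delta_k$.
\end{proof}

Let $Z^*\triangleq(0,\I)$. At $Z=Z^*$ and $\g=\rho=1$, we have
\begin{equation}\label{eqn:nominal}
\hat g=e_1,\quad\hat s=-e_1,\quad z^+=0,\quad\hat g'=K_ke_2,\quad\BFGS(\I,\hat s,\hat y)=\begin{pmatrix}1+K_k^2&K_k\\K_k&1\end{pmatrix},
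\end{equation}
and a multiplication gives $\hat H^+=\I$. Thus $\Phi_k(Z^*;1,1)=Z^*$. At this point $\hat y^T\hat s=1$, so $\Phi_k$ is smooth nearby. Also, $(\hat g')^T\hat s=0$, which means that the unit step is exact.

To describe line searches, we use the relative slope as the parameter in place of the stepsize. Let $\hat d:=-\hat H\hat g$ and consider the equation
\begin{equation}\label{eqn:Gamma}
(\hat g')^T\hat d=\sigma\,\hat g^T\hat d.
\end{equation}
Its left-hand side is affine in $\g$, with coefficient $\rho^4K_k^{-2}\hat d^TT_kA_{k+1}T_k^T\hat d$. At $Z=Z^*$ and $\rho=1$, this coefficient equals the entry $(A_{k+1})_{22}$. If that entry is positive, then \eqref{eqn:Gamma} has a unique solution $\g=\Gamma_k(Z,\sigma,\rho)$ for $(Z,\sigma,\rho)$ near $(Z^*,0,1)$. The function $\Gamma_k$ is smooth, and $\Gamma_k(Z^*,0,1)=1$. We obtain a unit-step map and a line search map:
\[
U_k(Z;\rho)\triangleq\Phi_k(Z;1,\rho),\qquad S_k(Z;\sigma,\rho)\triangleq\Phi_k\left(Z;\Gamma_k(Z,\sigma,\rho),\rho\right).
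\]
The matrices $A_k$ are still at our disposal. One choice makes $Z^*$ attracting for both maps.

\begin{lemma}[Stabilizing Hessians]\label{lemma:stable}
Let
\[
A_1=\frac1{32}\begin{pmatrix}1&3\\3&9\end{pmatrix},\qquad A_0=A_2=\kappa\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
There is $\kappa>0$ such that the following holds for all $b\ge1$ sufficiently close to $1$. For $\rho=1$ and $\sigma=0$, the Jacobians of $U_2\circ U_1\circ U_0$ and $S_2\circ S_1\circ S_0$ at $Z^*$ have spectral radius less than one.
\end{lemma}
\begin{proof}
See Appendix \ref{app:stable}.
\end{proof}

From now on, we fix this $\kappa$, and then a value $b>1$ for which Lemmas \ref{lemma:ref} and \ref{lemma:stable} both hold. The damping and the line search errors can now be treated as small disturbances.

\begin{lemma}[Persistence under disturbances]\label{lemma:persist}
There are $\delta_0>0$ and $C_1>0$ with the following property. Let $0<\delta\le\delta_0$, let $j\ge1/\delta$ be a multiple of three, and let $\|Z_j-Z^*\|\le\delta$. Consider either of the recursions
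\[
Z_{k+1}=U_k(Z_k;\rho_k)\quad(k\ge j),\qquad\hbox{or}\qquad Z_{k+1}=S_k(Z_k;\sigma_k,\rho_k)\quad(k\ge j),
\]
where the numbers $\sigma_k\in[-\delta,\delta]$ are arbitrary. Then the recursion is well defined, and $\|Z_k-Z^*\|\le C_1\delta$ for all $k\ge j$.
\end{lemma}
\begin{proof}
Consider one of the recursions. By Lemma \ref{lemma:stable}, there are $q<1$ and a norm $|\cdot|$ in which the Jacobian of the three-step map has operator norm less than $q$. For $k\ge j$, we have $|\rho_k-1|\le\delta$. The maps are smooth in the state and in the parameters. Hence there are a fixed ball around $Z^*$ and a constant $C'$ such that, for all small $\delta$,
\[
|Z_{k+3}-Z^*|\le q\,|Z_k-Z^*|+C'\delta
\]
whenever $k\ge j$ is a multiple of three and $Z_k$ lies in that ball. For small $\delta$, induction gives $|Z_k-Z^*|\le\max\{|Z_j-Z^*|,\,C'\delta/(1-q)\}$ for all such $k$. The remaining states are covered by the local Lipschitz continuity of the one-step maps.
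\end{proof}

\subsection{The main result}
We can now show that BFGS fails under Assumption \ref{assum:convex}.

\begin{theorem}[Nonconvergence on a smooth convex function]\label{thm:main}
There exist a constant $\bar\sigma>0$ and a function $f\in C^\infty(\Real^2)$ that satisfies Assumption \ref{assum:convex}, has bounded derivatives of every order at least one, and has the following property. For every $c_2\in(0,1)$, there is a nonempty open set $\mathcal{U}$ of pairs $(x_0,H_0)$, with $H_0\succ0$, from which each of the methods
\begin{itemize}
\item[(a)] BFGS with $\g_k=1$ for all $k$;
\item[(b)] BFGS with any stepsizes for which $|\sigma_k|\le\bar\sigma$ for all $k$;
\item[(c)] any exact conjugate method,
\end{itemize}
generates an infinite sequence such that
\[
f(x_k)\downarrow f^*+1,\qquad\|\nabla f(x_k)\|=\mathcal{O}(k^{-2}),\qquad\|x_k\|=\mathcal{O}(k^3).
\]
In all three cases, every step satisfies \eqref{eqn:armijo} for every $c_1\le\frac12$. In case (a), every step also satisfies $|\sigma_k|\le c_2$, so a Wolfe or strong Wolfe search that tries the unit step first always accepts it. In case (c), the minimizer on each search line is unique.
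\end{theorem}
\begin{proof}
Let $f$ be given by Proposition \ref{prop:f} for the matrices of Lemma \ref{lemma:stable}. We prove the statement with the limit $0$ in place of $f^*+1$. This suffices because $f^*<0$, and because dividing $f$ by $|f^*|$ while multiplying $H_0$ by $|f^*|$ leaves the iterates unchanged.

Consider either recursion of Lemma \ref{lemma:persist}. At every step, all quantities in \eqref{eqn:map} are within $\mathcal{O}(\delta)$ of their values in \eqref{eqn:nominal}, uniformly in $j$ and $k$. We can therefore fix $\bar\sigma\in(0,\delta_0]$ so that the following hold at every step whenever $\delta\le\bar\sigma$:
\begin{equation}\label{eqn:good}
\begin{gathered}
\|z\|<r,\qquad\left|e_1^Tz+\tfrac12z^TA_kz\right|\le\tfrac1{100},\qquad\hat H\succ0,\\
\g>0,\qquad\hat y^T\hat s>0,\qquad0<-\hat g^T\hat s\le\tfrac65,
\end{gathered}
\end{equation}
and the coefficient of $\g$ in \eqref{eqn:Gamma} is positive. Given $c_2$, choose $\delta\le\bar\sigma$ so small that $|(\hat g')^T\hat s|\le c_2|\hat g^T\hat s|$ along the unit-step recursion. Choose a multiple of three $j\ge\max\{k_0,1/\delta\}$. Let $\mathcal{U}$ consist of the pairs whose normalized state at index $j$ satisfies $\|Z-Z^*\|<\delta$. This set is nonempty and open, since the normalization is an invertible affine map. In the rest of the proof, we number the iterates from $j$ instead of $0$.

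\smallskip\noindent(a) By Lemma \ref{lemma:step}, \eqref{eqn:good}, and induction, the normalized state of $(x_k,H_k)$ at index $k$ is the term $Z_k$ of the unit-step recursion. By \eqref{eqn:slopes} and the choice of $\delta$, we have $|\sigma_k|\le c_2$.

\smallskip\noindent(b) We apply Lemma \ref{lemma:persist} with $\bar\sigma$ in place of $\delta$. Suppose that the normalized states of the run have followed the line search recursion up to index $k$. Let $\sigma\in[-\bar\sigma,\bar\sigma]$ and $\Gamma:=\Gamma_k(Z_k,\sigma,\rho_k)$. By Lemma \ref{lemma:step} and \eqref{eqn:good}, the stepsize $\Gamma$ has relative slope $\sigma$. The derivative of the function
\[
\g\mapsto f\left(x_k-\g H_k\nabla f(x_k)\right)
\]
is nondecreasing on $\Real$ by convexity. Since $\|z^+\|<r$ at $\g=\Gamma$, this derivative equals $\Delta_k(\hat g')^T\hat d$ near $\Gamma$, and so it is strictly increasing there. Hence $\Gamma$ is the \emph{only} stepsize with relative slope $\sigma$. In particular, admissible stepsizes exist, and any admissible $\g_k$ equals $\Gamma_k(Z_k,\sigma_k,\rho_k)$. The next normalized state is thus $S_k(Z_k;\sigma_k,\rho_k)$, which completes the induction.

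\smallskip\noindent(c) By (b) with $\sigma_k=0$, BFGS with exact searches is well defined and has a unique minimizer on each search line. Any exact conjugate method takes the same first step. Suppose that the two methods agree up to $x_{k+1}$. Their next directions are descent directions in $\Real^2$ that are orthogonal to the same vector $y_k\neq0$. Hence these directions are positive multiples of each other, and the next iterates agree. So (c) reduces to (b).

\smallskip
In all cases, \eqref{eqn:local} applies at every iterate. Using $\varphi_k-\varphi_{k+1}=\frac23\Delta_k$, $\Delta_{k+1}\le2\Delta_k$, \eqref{eqn:good}, and \eqref{eqn:slopes}, we obtain
\[
f(x_k)-f(x_{k+1})\ge\left(\frac23-\frac1{100}-\frac{4}{100}\right)\Delta_k\ge\frac35\Delta_k\ge-\frac12\nabla f(x_k)^Ts_k>0.
\]
This proves \eqref{eqn:armijo} and shows that no gradient $\nabla f(x_k)$ vanishes. By \eqref{eqn:local}, $f(x_k)=\varphi_k+\mathcal{O}(\Delta_k)\to0$. The bounds on $\|\nabla f(x_k)\|$ and $\|x_k\|$ follow from \eqref{eqn:local}, \eqref{eqn:sizes}, and $x_k=p_k+\Delta_kQ_k^{-T}z_k(x_k)$.
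\end{proof}

\begin{remark}[Scope of the theorem]
The index $j$ in the proof can be taken arbitrarily large. Therefore, the entire run may remove an arbitrarily small fraction of the initial optimality gap, although it eventually passes every positive tolerance on the gradient norm. Powell's damped update \cite[Chapter 18]{NW06} does not help. In case (a), we have $y_k^Ts_k=(1-\sigma_k)s_k^TH_k^{-1}s_k$, so damping is never triggered when $c_2$ is small. On the other hand, the constants $\kappa$, $b$, and $\bar\sigma$ come from continuity arguments, and we do not estimate them. The theorem does not assert failure for every sequence of Wolfe steps when $c_2>\bar\sigma$. For LBFGS and DFP, it concerns exact searches only.
\end{remark}

Neither a particular choice of $H_0$ nor a random starting point prevents the failure.

\begin{corollary}[Arbitrary dimension and initialization]\label{cor:anyinit}
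Let $n\ge2$ and $c_2\in(0,1)$. Let $\bar H\succ0$ be an $n\times n$ matrix and let $\Omega\subset\Real^n$ be bounded. There is $\tilde f\in C^\infty(\Real^n)$ satisfying Assumption \ref{assum:convex} such that, for every $x_0\in\Omega$ and every $H_0$ in a neighborhood of $\bar H$, each of the methods (a)--(c) of Theorem \ref{thm:main} yields $\lim_{k\to\infty}\tilde f(x_k)\ge\min\tilde f+1$. The statements of that theorem about the line searches remain valid.
\end{corollary}
\begin{proof}
Take $(x^\circ,H^\circ)\in\mathcal{U}$ and $M\in\Real^{2\times n}$ with $M\bar HM^T=H^\circ$. For $\lambda\ge1$, let $\tilde f(x):=\lambda^2f(x^\circ+Mx/\lambda)$. Since $M$ has rank two, $\tilde f$ attains its minimum $\lambda^2f^*$. By \eqref{eqn:invariance} and the sentence that follows it, the map
\[
(x,H)\mapsto\left(x^\circ+Mx/\lambda,\ MHM^T\right)
\]
sends BFGS runs on $\tilde f$ to BFGS runs on $f$. It preserves the stepsizes, the relative slopes, and \eqref{eqn:armijo}. Likewise, it preserves the conditions of Definition \ref{def:conj}. For large $\lambda$, it sends $\Omega\times\mathcal{N}$ into $\mathcal{U}$, where $\mathcal{N}$ is a neighborhood of $\bar H$. The limiting optimality gap is then $\lambda^2$.
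\end{proof}

The example also restricts what can be proved for functions with bounded level sets.

\begin{corollary}[No complexity bound in terms of the initial distance]\label{cor:complexity}
Consider method (a) or (c) of Theorem \ref{thm:main}, started from a fixed pair $(x_0,H_0)\in\mathcal{U}$. There are constants $L$, $R$, and $C$ such that for every $N\ge1$ there is a convex $F\in C^\infty(\Real^2)$ with the following properties. Its gradient is $L$-Lipschitz, it has a minimizer within distance $R$ of $x_0$, its initial level set has diameter at most $CN^3$, and the method applied to $F$ yields
\[
F(x_N)-\min F>1.
\]
The first $N$ steps satisfy the line search conditions stated in Theorem \ref{thm:main}.
\end{corollary}
\begin{proof}
Let $x^*$ minimize $f$ and let $R:=\|x_0-x^*\|$. By Theorem \ref{thm:main}, there is $r_N\le CN^3$ such that the ball of radius $r_N$ around $x_0$ contains $x^*$ and the iterates $x_1,\ldots,x_N$ of the run on $f$. Let $\vartheta$ be the convolution of $\max\{0,\|x-x_0\|-r_N-2\}$ with a fixed $C^\infty$ probability density supported in the unit ball. Then $\vartheta$ is convex and nonnegative, and its Hessian is bounded independently of $N$. It vanishes when $\|x-x_0\|\le r_N+1$, and $\vartheta(x)\ge\|x-x_0\|-r_N-3$ everywhere.

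Set $F:=f+\vartheta$. Then $x^*$ minimizes $F$. The initial level set of $F$ lies within distance $r_N+3+f(x_0)-f^*$ of $x_0$. Moreover, $F=f$ near $x_0,\ldots,x_N$. A strict local minimizer of a convex function on a line is its only minimizer on that line. Hence, for both methods, the first $N$ steps on $F$ and on $f$ coincide.
\end{proof}

\section{An iteratively regularized BFGS method}\label{sec:reg}
\subsection{Background and outline of the scheme}
In Theorem \ref{thm:main}, the gradients become small because the iterates escape to infinity. Regularization prevents this. Following \cite{YNS20}, we let iteration $k$ work with the function
\[
f_k(x)\triangleq f(x)+\frac{\mu_k}{2}\|x-x_0\|^2.
\]
In \cite{YNS20}, the sequences $\{\mu_k\}$ and $\{\g_k\}$ are fixed in advance. Algorithm \ref{alg:IR} instead uses a Wolfe search, and it halves the regularization parameter whenever the current point nearly solves the regularized problem. Both ingredients of this rule are known: see \cite{AH16} for the successive halving of a regularizer and \cite{SS99} for relative error tests. The matrix $H_k$ is never reset, and the algorithm does not need to know $L$ or $\dist(x_0,X^*)$.

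\begin{algorithm}
\caption{Iteratively regularized BFGS}\label{alg:IR}
\begin{algorithmic}[1]
\State\textbf{Input:} $x_0\in\Real^n$, $H_0\succ0$, $\bar\mu>0$, and $0<c_1<c_2<1$. Set $\mu:=\bar\mu$;
\For{$k=0,1,\ldots$}
\State Stop if $\nabla f(x_k)=0$;
\While{$\|\nabla f(x_k)+\mu(x_k-x_0)\|<\frac{\mu}{2}\|x_k-x_0\|$}
\State Set $\mu:=\mu/2$;
\EndWhile
\State Set $\mu_k:=\mu$;
\State Set $x_{k+1}:=x_k-\g_kH_k\nabla f_k(x_k)$, where $\g_k>0$ satisfies the Wolfe conditions for $f_k$;
\State Set $H_{k+1}:=\BFGS\left(H_k,\ x_{k+1}-x_k,\ \nabla f_k(x_{k+1})-\nabla f_k(x_k)\right)$;
\EndFor
\end{algorithmic}
\end{algorithm}

The inner loop uses no new gradients, and it terminates because $\nabla f(x_k)\neq0$. On exit,
\begin{equation}\label{ineq:exit}
\mu_k\|x_k-x_0\|\le2\|\nabla f_k(x_k)\|.
\end{equation}
Together with $\nabla f(x_k)\neq0$, this implies that $\nabla f_k(x_k)\neq0$. Hence a Wolfe step exists, and $H_{k+1}\succ0$.

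\subsection{Rate analysis}
Throughout this subsection, we let $\bar L\triangleq L+\bar\mu$, $v_k\triangleq f_k(x_k)-f^*$, and
\[
R\triangleq\max\left\{\dist(x_0,X^*),\ \sqrt{\frac{f(x_0)-f^*}{\bar\mu}}\right\}.
\]
The first lemma supplies the estimate that the hypothesis $W<\infty$ provides in \eqref{eqn:known}.

\begin{lemma}[An error bound along the iterates]\label{lemma:errorbound}
Let Assumption \ref{assum:convex} hold. If Algorithm \ref{alg:IR} does not stop at or before iteration $k$, then $\|x_k-x_0\|\le\sqrt2R$ and $0<v_k\le3R\,\|\nabla f_k(x_k)\|$.
\end{lemma}
\begin{proof}
Let $F_\mu(x):=f(x)+\frac\mu2\|x-x_0\|^2$. We claim that the current point $x$ and the current parameter $\mu$ always satisfy
\begin{equation}\label{ineq:invariant}
F_\mu(x)-f^*\le\mu R^2.
\end{equation}
This holds initially by the definition of $R$, and the line search preserves it. Suppose that $\mu$ is halved at $x$, and let $d:=\|x-x_0\|$. We have $\min F_\mu\le f^*+\frac\mu2R^2$. Strong convexity and the test in line 4 give $F_\mu(x)-\min F_\mu\le\|\nabla F_\mu(x)\|^2/(2\mu)\le\mu d^2/8$. Therefore,
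\[
F_{\mu/2}(x)-f^*=F_\mu(x)-f^*-\frac{\mu d^2}{4}\le\frac\mu2R^2,
\]
which proves the claim.

Now let $d:=\|x_k-x_0\|$. By \eqref{ineq:invariant}, $\frac{\mu_k}{2}d^2\le v_k\le\mu_kR^2$, and so $d\le\sqrt2R$. Also, $v_k>0$ because $x_k\notin X^*$. Let $x^*$ be the projection of $x_0$ onto $X^*$. By convexity of $f$,
\begin{align*}
v_k&\le\nabla f_k(x_k)^T(x_k-x^*)-\mu_k(x_k-x_0)^T(x_k-x^*)+\frac{\mu_k}{2}d^2\\
&\le\|\nabla f_k(x_k)\|\,(d+R)+\mu_kd\left(R-\frac d2\right).
\end{align*}
Since $R-d/2\ge0$, relation \eqref{ineq:exit} bounds the last expression by $3R\,\|\nabla f_k(x_k)\|$.
\end{proof}

For $B\succ0$, let $\psi(B)\triangleq\tr(B/\bar L)-\ln\det(B/\bar L)-n\ge0$. This is the potential of Byrd and Nocedal \cite{BN89}. The remaining argument follows its use in \cite{JJM24,Rodomanov24,DJYZ26}. We give the details because our objective changes with $k$.

\begin{theorem}[Rate analysis for Algorithm \ref{alg:IR}]\label{thm:rate}
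Let Assumption \ref{assum:convex} hold and let $\psi_0\triangleq\psi(H_0^{-1})$. Then every iterate $x_k$ of Algorithm \ref{alg:IR} with $k\ge1$ satisfies
\[
f(x_k)-f^*\le\frac{9\bar LR^2\,e^{\psi_0/k}}{c_1(1-c_2)\,k}.
\]
In particular, if $\bar\mu=L/2$ and $H_0=\bar L^{-1}\I$, then
\[
f(x_k)-f^*\le\frac{27\,L\dist^2(x_0,X^*)}{2c_1(1-c_2)\,k}.
\]
\end{theorem}
\begin{proof}
We may assume that $x_k\notin X^*$. Fix $i<k$, and write $g:=\nabla f_i(x_i)$, $s:=x_{i+1}-x_i$, $y:=\nabla f_i(x_{i+1})-g$, $B_i:=H_i^{-1}$, and $\eta_i:=-g^Ts/\|g\|^2>0$. The trace and determinant formulas for the BFGS update \cite{BN89} give
\[
\psi(B_{i+1})-\psi(B_i)=\frac{\|y\|^2}{\bar L\,y^Ts}-\frac{\|B_is\|^2}{\bar L\,s^TB_is}-\ln\frac{y^Ts}{s^TB_is}.
\]
The first fraction is at most one, by co-coercivity of $\nabla f_i$. Since $B_is=-\g_ig$, the second fraction equals $\g_i/(\bar L\eta_i)$. By the Wolfe conditions, the third fraction is at least $(1-c_2)/\g_i$. Using $1-t\le-\ln t$, we obtain
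\[
\psi(B_{i+1})-\psi(B_i)\le\ln\frac{\bar L\eta_i}{1-c_2}.
\]
We sum over $i<k$, use $\psi(B_k)\ge0$, and apply the arithmetic--geometric mean inequality to get
\begin{equation}\label{ineq:eta}
\sum_{i=0}^{k-1}\eta_i\ge\frac{(1-c_2)\,k}{\bar L}\,e^{-\psi_0/k}.
\end{equation}
Since $\mu_{i+1}\le\mu_i$, the Armijo condition and Lemma \ref{lemma:errorbound} yield
\[
v_{i+1}\le f_i(x_{i+1})-f^*\le v_i-c_1\eta_i\|g\|^2\le v_i-\frac{c_1\eta_i}{9R^2}v_i^2.
\]
Hence $1/v_{i+1}\ge1/v_i+c_1\eta_i/(9R^2)$. Summing this relation and using \eqref{ineq:eta} and $f(x_k)-f^*\le v_k$ gives the first bound. For the second, note that $f(x_0)-f^*\le\frac L2\dist^2(x_0,X^*)$. Thus $R=\dist(x_0,X^*)$, while $\bar L=3L/2$ and $\psi_0=0$.
\end{proof}

\begin{remark}
The order $1/k$ is that of the gradient method, and accelerated quasi-Newton schemes of a different design are faster \cite{JM23}. The point of Theorem \ref{thm:rate} is that the standard update and line search, once regularized, admit a bound of the kind that Corollary \ref{cor:complexity} excludes for the unregularized method. Compared with the deterministic rate in \cite{YNS20}, the bound has no loss in the exponent and holds from the first iteration. It does, however, require a full matrix and function values.
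\end{remark}

\section{Concluding remarks}\label{sec:conc}
Convexity, a Lipschitz gradient, and the existence of a minimizer do not guarantee that BFGS approaches the optimal value. We gave an infinitely differentiable counterexample in two variables, in which the failure persists under small perturbations of the initial point, the initial matrix, and the line search. Thus the bounded level set in Powell's theorem cannot be dropped, and a guarantee for the whole class requires a change in the method or in its usual line searches. Iterative regularization is one such change, and it gives the rate $\mathcal{O}(1/k)$. Two questions remain open. First, with the other data fixed, the worst-case number of iterations grows at least like the cube root of the diameter of the initial level set, by Corollary \ref{cor:complexity}, and at most like its square, by \eqref{eqn:known}. We do not know the correct exponent. Second, our function is assembled from infinitely many pieces, and we do not know whether a semialgebraic example exists.

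\section{Appendix}\label{App}
\subsection{Proof of Lemma \ref{lemma:ref}}\label{app:ref}
\begin{proof}
Write $b=1+\eta$. By \eqref{eqn:c}, $c$ is a smooth function of $b$, and implicit differentiation gives $c=1+\mathcal{O}(\eta^2)$. In particular, $K_k^2\le2$ for small $\eta$. Since $K_0K_1K_2=-1$, the sequence $\{\bar\Delta_k\}$ is periodic, with values $1,b^2,c^2$. Multiplying the matrices $T_k$, we find
\[
\bar Q_1=\begin{pmatrix}0&-b\\b&b^2\end{pmatrix},\quad
\bar Q_2=\begin{pmatrix}-c&-c^2/b\\bc&c^2-c\end{pmatrix},\quad
\bar Q_3=\begin{pmatrix}c/b&-(1+b)/b\\1-c&1+b-1/c\end{pmatrix},
\]
and
\[
\bar s_0=(-1,0)^T,\qquad\bar s_1=(-b^2,-b)^T,\qquad\bar s_2=(c-c^2,-c^2/b)^T.
\]
The matrix $\bar Q_3$ has determinant one, and \eqref{eqn:c} says that its trace is two. So $\bar Q_3-\I$ has zero trace and zero determinant, and it is determined by its first row. It follows that $\bar Q_3=\I+wu^T$, where
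\[
t:=\frac{b-c}{1+b}=\frac\eta2+\mathcal{O}(\eta^2),\qquad u:=(t,1)^T,\qquad w:=\frac{1+b}{b}\,(-1,t)^T,\qquad u^Tw=0.
\]
By periodicity of $\{T_k\}$, we obtain for all $j,k\in\Int$,
\begin{equation}\label{eqn:shear}
\bar Q_{k+3j}=(\I+j\,wu^T)\bar Q_k,\qquad\bar s_{k+3j}=(\I-j\,uw^T)\bar s_k.
\end{equation}

\noindent(a) For $m,m'\in\{0,1,2\}$, we have $\bar Q_{m+3j}^{-1}\bar Q_{m'+3j'}=\bar Q_m^{-1}\left(\I+(j'-j)wu^T\right)\bar Q_{m'}$. This gives the remaining assertion of (a).

\smallskip\noindent(b) By \eqref{eqn:shear} and $w^Tu=0$, the sequence $\{\bar Q_k^Tu\}$ is periodic. So is $r_k:=\bar g_k^Tu$, and the numbers $(r_0,r_1,r_2)=(t,\,b,\,c(b-t))$ are positive for small $\eta>0$.

\smallskip\noindent(c) By \eqref{eqn:shear}, $\bar D(i+3,k+3)=\bar D(i,k)$. So it suffices to consider $i\in\{0,1,2\}$ and $k=m+3j$, with $m\in\{0,1,2\}$ and $j\in\Int$. Let $P_m:=\bar p_{m+3}-\bar p_m$. The number $\Lambda:=w^TP_m$ does not depend on $m$, since $\{w^T\bar s_k\}$ is periodic. Relation \eqref{eqn:shear} gives $P_{m+3j}=P_m-j\Lambda u$. Summing over periods, we obtain
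\begin{equation}\label{eqn:quadratic}
\bar D(i,m+3j)=\bar D(i,m)-j\left(\tfrac23(1+b^2+c^2)+\bar g_i^TP_m\right)+r_i\Lambda\,\frac{j(j-1)}{2}.
\end{equation}
These are nine polynomials in $j$ whose coefficients are smooth in $\eta$. At $\eta=0$, relation \eqref{eqn:integer} gives $P_m=(-2,-2-2m)^T$ and $\Lambda=4$, and the polynomials are as follows:
\[
\begin{array}{c|ccc}
&m=0&m=1&m=2\\\hline
i=0&0&1/3&2/3\\
i=1&2j^2-2j+2/3&2j^2&2j^2+2j+1/3\\
i=2&2(j-1)^2+1/3&2j^2-2j+2/3&2j^2
\end{array}
\]
We claim that $\bar D(i,k)>0$ for all $k\neq i$ when $\eta>0$ is small. There are three cases.

If $i\in\{1,2\}$, each entry of the table is at least a fixed positive multiple of $1+j^2$ at all integers $j$ with $m+3j\neq i$. This property survives a small change of the coefficients.

If $i=0$ and $m\in\{1,2\}$, the coefficients of $j^2$, $j$, and $1$ in \eqref{eqn:quadratic} are $\eta+\mathcal{O}(\eta^2)$, $\mathcal{O}(\eta)$, and $m/3+\mathcal{O}(\eta)$, respectively. The minimum over all real $j$ is then $m/3+\mathcal{O}(\eta)>0$.

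If $i=m=0$, we use $\bar g_0^TP_0=c-(1+b^2+c^2)$ to write
\[
\bar D(0,3j)=j\left(\frac{1+b^2+c^2}{3}-c\right)+t\Lambda\,\frac{j(j-1)}{2}
=\left(\eta+\mathcal{O}(\eta^2)\right)j^2-\left(\frac\eta3+\mathcal{O}(\eta^2)\right)j.
\]
This is positive for every integer $j\neq0$, and the claim follows.

Fix such an $\eta$. Relation \eqref{eqn:quadratic} and $\bar D(i,i)=0$ give the second estimate in (c), with $\lambda_i=r_i\Lambda/18>0$. That estimate implies the first one when $|k-i|$ is large. The claim covers the finitely many remaining pairs.
\end{proof}

\subsection{Proof of Lemma \ref{lemma:stable}}\label{app:stable}
\begin{proof}
The Jacobian of $U_2\circ U_1\circ U_0$ at $Z^*$ is continuous in $(b,\kappa)$. For each $\kappa>0$, the Jacobian of $S_2\circ S_1\circ S_0$ is continuous in $b$. It therefore suffices to take $b=1$, and to prove the first assertion for $\kappa=0$ and the second for every $\kappa>0$. For $b=1$, we have $(K_0,K_1,K_2)=(1,1,-1)$.

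\smallskip\noindent\emph{Linearization of one step.} Let $\rho=1$ and $K:=K_k\in\{1,-1\}$. In this proof, subscripts on $z$, $a$, and $\zeta$ denote coordinates, and all identities hold to first order around \eqref{eqn:nominal}. Write
\[
\hat H=\I+\begin{pmatrix}E_1&E_2\\E_2&E_3\end{pmatrix},\qquad a:=A_kz,\qquad a^+:=A_{k+1}z^+,\qquad\hat s=-e_1+\zeta,
\]
and define $E_1^+,E_2^+,E_3^+$ from $\hat H^+$ in the same way. From \eqref{eqn:map},
\begin{align}
&\zeta_1=-E_1-a_1-(\g-1),&&\zeta_2=-E_2-a_2,\label{eqn:lin1}\\
&z_1^+=K(z_2+\zeta_2),&&z_2^+=z_2+\zeta_2-K(z_1+\zeta_1).\label{eqn:lin2}
\end{align}
The columns of $T_k$ are $t_1=(0,K)^T$ and $t_2=(-K,1)^T$. We have $\hat g'=t_1+a_1^+t_1+a_2^+t_2$ and
\[
\hat y=Kt_2+\dot y,\qquad\hbox{where }\dot y:=a_1^+t_1+a_2^+t_2-a.
\]
Write $\BFGS(\hat H,\hat s,\hat y)=H^\circ+\dot H$, where $H^\circ$ is the matrix in \eqref{eqn:nominal}. Then $H^\circ t_1=(1,K)^T$, $H^\circ t_2=-Ke_1$, and $T_k^TH^\circ T_k=\I$. The secant equation $(H^\circ+\dot H)\hat y=\hat s$ gives $\dot Ht_2=K(\zeta-H^\circ\dot y)$. Taking inner products with $t_1$ and $t_2$, we obtain
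\begin{equation}\label{eqn:lin3}
E_2^+=-E_2+K(a_1-a_1^+),\qquad E_3^+=-\zeta_1-a_1+K(\zeta_2-a_2^+).
\end{equation}
Since $\hat s^Tt_1=K\zeta_2$, formula \eqref{eqn:BFGS} gives $t_1^T(H^\circ+\dot H)t_1=(t_1-\zeta_2t_2)^T\hat H(t_1-\zeta_2t_2)$. Hence
\begin{equation}\label{eqn:lin4}
E_1^+=E_3-2K\zeta_2.
\end{equation}
Finally, $(\hat g')^T\hat s=K(\zeta_2+a_2^+)$. So the step is exact if and only if
\begin{equation}\label{eqn:lin5}
a_2^+=E_2+a_2.
\end{equation}

\noindent\emph{Unit steps.} Let $\g=1$ and $\kappa=0$, and let $X=(z_1,z_2,E_1,E_2,E_3)^T$ be the perturbation at index $0$. The vector $a$ vanishes at indices $0$, $2$, and $3$. At index $1$, it equals $(\xi,3\xi)^T$, where $32\xi$ is the first position coordinate plus three times the second at that index. Relations \eqref{eqn:lin1}--\eqref{eqn:lin4} give the following perturbations at indices $1$, $2$, and $3$:
\[
\begin{pmatrix}z_2-E_2\\z_2-z_1+E_1-E_2\\2E_2+E_3\\-E_2-\xi\\E_1-E_2-3\xi\end{pmatrix},\quad
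\begin{pmatrix}z_2-z_1+E_1-2\xi\\-z_1+E_1+3E_2+E_3-\xi\\E_1-3E_2+\xi\\E_2+2\xi\\3E_2+E_3-2\xi\end{pmatrix},\quad
JX+\xi\,\mathbf{v}.
\]
Here $\xi=\mathbf{w}^TX/32$, and
\[
J=\begin{pmatrix}1&0&-1&-2&-1\\-2&1&1&5&1\\0&0&0&1&1\\0&0&0&-1&0\\0&0&1&-2&0\end{pmatrix},\qquad
\mathbf{v}=\begin{pmatrix}3\\-6\\-6\\-2\\3\end{pmatrix},\qquad
\mathbf{w}=\begin{pmatrix}-3\\4\\3\\-4\\0\end{pmatrix}.
\]
The three-step Jacobian is thus $J+\frac1{32}\mathbf{v}\mathbf{w}^T$. The characteristic polynomial of $J$ is $\pi_0(x)=(x-1)^3(x+1)^2$, and the numbers $\mathbf{w}^TJ^l\mathbf{v}$ for $l=0,\ldots,4$ are
\[
-43,\quad-135,\quad-157,\quad-317,\quad-335.
\]
By the matrix determinant lemma, the characteristic polynomial of the Jacobian equals $\pi_0(x)\left(1-\frac1{32}\sum_{l\ge0}\mathbf{w}^TJ^l\mathbf{v}\,x^{-l-1}\right)$ for large $|x|$. Collecting the nonnegative powers of $x$, we find that it is
\[
\pi_0(x)+\frac{43x^4+92x^3-64x^2-24x+17}{32}=\frac{32x^5+11x^4+28x^3+8x-15}{32}.
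\]
We locate its roots with the Schur--Cohn rule \cite[Section 6.8]{Henrici74}. Let $\pi(x)=\alpha_dx^d+\cdots+\alpha_0$ be a real polynomial with $|\alpha_0|<|\alpha_d|$. The rule states that all roots of $\pi$ lie in the open unit disk if and only if the same holds for $\left(\alpha_d\pi(x)-\alpha_0x^d\pi(1/x)\right)/x$. Two applications give the coefficient vectors
\[
(32,11,28,0,8,-15)\ \to\ (799,472,896,420,421)\ \to\ 4\cdot(115290,50077,84672,34217).
\]
We make the last polynomial monic and apply the rule once more. The result is $\alpha_2x^2+\alpha_1x+\alpha_0$ with $\alpha_2>0.91$, $0<\alpha_1<0.22$, and $0<\alpha_0<0.61$. Since $\alpha_2>\alpha_1+\alpha_0$, it has no root with $|x|\ge1$. This proves the first assertion.

\smallskip\noindent\emph{Exact steps.} Let $\kappa>0$. Each $A_k$ has rank one. With $(\tau_0,\tau_1,\tau_2):=(1,\frac13,1)$, extended periodically, we have at index $k$,
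\[
a_1=\tau_ka_2,\qquad z_2=\frac{a_2}{(A_k)_{22}}-\tau_kz_1.
\]
We may therefore use $(a_2,E_2,z_1,E_3,E_1)$ as coordinates. In these coordinates, the linearized map is block triangular, as we now show.

By \eqref{eqn:lin5} and \eqref{eqn:lin3}, the first two coordinates evolve by themselves:
\[
a_2^+=a_2+E_2,\qquad E_2^+=-E_2+K_k\left(\tau_ka_2-\tau_{k+1}a_2^+\right).
\]
Over one period, this gives
\[
\begin{pmatrix}a_2\\E_2\end{pmatrix}\mapsto
\begin{pmatrix}a_2+E_2\\(2a_2-4E_2)/3\end{pmatrix}\mapsto
\begin{pmatrix}(5a_2-E_2)/3\\2E_2-2a_2\end{pmatrix}\mapsto
\begin{pmatrix}(5E_2-a_2)/3\\0\end{pmatrix}.
\]
The eigenvalues of this block are $-\frac13$ and $0$. By \eqref{eqn:lin2}, $z_1^+$ equals $-K_k\tau_kz_1$ plus a linear function of $(a_2,E_2)$. This contributes the eigenvalue $\prod_{k=0}^2(-K_k\tau_k)=\frac13$.

It follows that $z_2^+$ is a linear function of $(a_2,E_2,z_1)$. By the second relation in \eqref{eqn:lin2}, so is $\zeta_1$, and by \eqref{eqn:lin3}, so is $E_3^+$. By \eqref{eqn:lin4}, $E_1^+$ does not depend on $E_1$. The last two eigenvalues are therefore zero, and the spectral radius is $\frac13$.
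\end{proof}

\begin{thebibliography}{99}
\bibitem{AH16} Z. Allen-Zhu and E. Hazan, \emph{Optimal black-box reductions between optimization objectives}, Advances in Neural Information Processing Systems \textbf{29} (2016).
\bibitem{AC89} A. Auslender and J.-P. Crouzeix, \emph{Well behaved asymptotical convex functions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{S6} (1989), 101--121.
\bibitem{BP22} J. Bolte and E. Pauwels, \emph{Curiosities and counterexamples in smooth convex optimization}, Math. Program. \textbf{195} (2022), 553--603.
\bibitem{BN89} R. H. Byrd and J. Nocedal, \emph{A tool for the analysis of quasi-Newton methods with application to unconstrained minimization}, SIAM J. Numer. Anal. \textbf{26} (1989), 727--739.
\bibitem{BNY87} R. H. Byrd, J. Nocedal, and Y.-X. Yuan, \emph{Global convergence of a class of quasi-Newton methods on convex problems}, SIAM J. Numer. Anal. \textbf{24} (1987), 1171--1190.
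\bibitem{Dai02} Y.-H. Dai, \emph{Convergence properties of the BFGS algorithm}, SIAM J. Optim. \textbf{13} (2002), 693--701.
\bibitem{Dai13} Y.-H. Dai, \emph{A perfect example for the BFGS method}, Math. Program. \textbf{138} (2013), 501--530.
\bibitem{Diao26} R. Diao, \emph{Counterexamples for BFGS-type methods under arbitrary strong Wolfe constants}, arXiv:2609.09686, 2026.
\bibitem{DJYZ26} L. Ding, Q. Jin, J. Yang, and B. Zhou, \emph{On the complexity of the BFGS method for smooth convex optimization without strong convexity}, arXiv:2608.16009, 2026.
\bibitem{Henrici74} P. Henrici, \emph{Applied and Computational Complex Analysis}, vol. 1, Wiley, New York, 1974.
\bibitem{JM23} R. Jiang and A. Mokhtari, \emph{Accelerated quasi-Newton proximal extragradient: Faster rate for smooth convex optimization}, Advances in Neural Information Processing Systems \textbf{36} (2023).
\bibitem{JJM24} Q. Jin, R. Jiang, and A. Mokhtari, \emph{Non-asymptotic global convergence analysis of BFGS with the Armijo-Wolfe line search}, Advances in Neural Information Processing Systems \textbf{37} (2024), 16810--16851.
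\bibitem{LO08} A. S. Lewis and M. L. Overton, \emph{Behavior of BFGS with an exact line search on nonsmooth examples}, technical report, 2008.
\bibitem{LWWZY26} B. Liu, Z. Wang, Z. Wen, L. Zhang, and Y. Yuan, \emph{On the nonconvergence of the DFP method}, arXiv:2608.21708, 2026.
\bibitem{LN89} D. C. Liu and J. Nocedal, \emph{On the limited memory BFGS method for large scale optimization}, Math. Program. \textbf{45} (1989), 503--528.
\bibitem{Mas04} W. F. Mascarenhas, \emph{The BFGS method with exact line searches fails for non-convex objective functions}, Math. Program. \textbf{99} (2004), 49--61.
\bibitem{Mas14} W. F. Mascarenhas, \emph{The divergence of the BFGS and Gauss Newton methods}, Math. Program. \textbf{147} (2014), 253--276.
\bibitem{NW06} J. Nocedal and S. J. Wright, \emph{Numerical Optimization}, 2nd ed., Springer, New York, 2006.
\bibitem{Powell76} M. J. D. Powell, \emph{Some global convergence properties of a variable metric algorithm for minimization without exact line searches}, Nonlinear Programming, SIAM--AMS Proc., vol. 9, 1976, pp. 53--72.
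\bibitem{Powell84} M. J. D. Powell, \emph{Nonconvex minimization calculations and the conjugate gradient method}, Numerical Analysis, Lecture Notes in Math., vol. 1066, Springer, 1984, pp. 122--141.
\bibitem{Rodomanov24} A. Rodomanov, \emph{Global complexity analysis of BFGS}, arXiv:2404.15051, 2024.
\bibitem{SS99} M. V. Solodov and B. F. Svaiter, \emph{A hybrid projection-proximal point algorithm}, J. Convex Anal. \textbf{6} (1999), 59--70.
\bibitem{TPKO26} A. Tyurin, Q. Pham, V. Khrulkov, and I. Oseledets, \emph{LongTails: Automated research in optimization}, arXiv:2611.13872, 2026.
\bibitem{Xie26} Y. Xie, \emph{BFGS on convex nonsmooth functions: Convergence and failure}, arXiv:2611.39599, 2026.
\bibitem{YNS20} F. Yousefian, A. Nedi\'c, and U. V. Shanbhag, \emph{On stochastic and deterministic quasi-Newton methods for non-strongly convex optimization: Asymptotic convergence and rate analysis}, SIAM J. Optim. \textbf{30} (2020), 1144--1172; arXiv:1710.05509.
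\end{thebibliography}

\end{document}
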